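\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\KK}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\pp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\dI}{\mathrm d_I}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ass}{Ass}
\newcommand{\define}[1]{\textbf{#1}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title{Estimating multiparameter persistent homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
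Estimating the persistent homology of a distribution usually requires regularity assumptions and a sample whose size is exponential in the dimension. We show that the multicover filtration, which is indexed by both scale and mass, needs neither. For every probability measure on $\R^d$, the multicover persistence modules of $n$ random points are within expected interleaving distance $C(\log n/n)^{1/3}$ of the true ones, in all homological degrees at once, where $C$ is an absolute constant. The exponent is optimal: up to logarithmic factors the minimax risk is $\min\{(d/n)^{1/2},n^{-1/3}\}$. We also prove that the interleaving distance is definable in o-minimal families. For subanalytic distributions this gives limit laws and asymptotically exact confidence sets, with no genericity hypothesis. Finally, a thresholded form of the stratification by associated primes is stable, and can be recovered from a sample.
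\end{abstract}

\maketitle

\section{Introduction}

Carlsson and Zomorodian \cite{CZ} showed that multiparameter persistence modules have no complete discrete invariant. In \cite{HOST}, Harrington, Otter, Schenck and Tillmann argue that applications can do without one. They ask instead for invariants that can be computed, that tolerate noise, and whose uncertainty can be quantified. They propose the Hilbert series, associated primes and local cohomology, and they close by asking whether the stratification given by the associated primes is stable.

We answer the statistical question for the finest invariant available, the module itself, in the case of the multicover filtration. The main finding is that the number of samples needed to estimate the module to a given accuracy is bounded independently of the distribution, the dimension, the homological degree and the number of parameters. The same then holds for every invariant that is Lipschitz in the interleaving distance. The main ingredients are

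\begin{enumerate}
\item a stability theorem that compares two measures only on balls centered in the convex hull of nearby data points,
\item a dimension-free sampling bound for those balls,
\item a family of measures on a cross-polytope, which shows that the resulting rate is optimal, and
\item a tameness theorem for the interleaving distance, which yields limit laws.
\end{enumerate}

Table \ref{T:rates} compares the rate with those previously available.

\begin{table}[h]
\caption{Bounds on the expected error from $n$ samples in $\R^d$, up to constants. In the first row $b$ plays the role of the dimension.}\label{T:rates}
\begin{footnotesize}
\begin{tabular}{lll}
\toprule
target and method & assumption & bound\\
\midrule
barcode of the support \cite{CGLM} & small $t$-balls have mass $\ge at^b$ & $(\log n/n)^{1/b}$\\
multicover, Prohorov stability \cite{BL} & bounded density & at best $n^{-1/d}$\\
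multicover, VC theory & none & $(d/n)^{1/2}$\\
multicover, Theorem \ref{T:A} & none & $(\log n/n)^{1/3}$\\
\bottomrule
\end{tabular}
\end{footnotesize}
\end{table}

\subsection{Multicover persistent homology}
We allow each data point to carry one of $s\ge1$ colors, such as a cell type. Thus $\mu$ is a Borel probability measure on $\R^d\times\{1,\dots,s\}$, and we put $\mu_c(B)=\mu(B\times\{c\})$. We write $B(x,t)$ for the closed Euclidean ball. Homology is singular, with coefficients in a field $\KK$.

\begin{defn}
For $u=(u_0,\dots,u_s)\in\R^{s+1}$ let
\[
X(\mu)_u=\{x\in\R^d\mid \mu_c(B(x,e^{u_0}))\ge -u_c\text{ for }c=1,\dots,s\}.
\]
These spaces increase with $u$, and form the \define{multicover filtration} of $\mu$. We set
\[
M_j(\mu)=H_j(X(\mu)),\qquad D(\mu,\nu)=\sup_{j\ge0}\ \dI(M_j(\mu),M_j(\nu)),
\]
where $\dI$ is the interleaving distance.
\end{defn}

For $s=1$ this is the usual multicover bifiltration \cite{Sh,BL}. We use the logarithm of the radius, so an error $\eps$ means a factor $e^\eps$ in scale and an additive error $\eps$ in mass. Remark \ref{R:linear} treats the linear scale. Throughout, $\mu_n$ is the empirical measure of $n$ independent samples from $\mu$.

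\begin{thm}\label{T:A}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] There is an absolute constant $C$ such that, for all $d$, $s$ and $\mu$,
\[
\E\, D(\mu_n,\mu)\le C\min\Big\{\Big(\frac dn\Big)^{1/2},\Big(\frac{\log n}{n}\Big)^{1/3}\Big\}.
\]
The probability that $D(\mu_n,\mu)$ exceeds this bound by $\eta>0$ is at most $e^{-2n\eta^2}$.
\item[(ii)] For each $j\ge0$ there is $c_j>0$ with the following property. If $d\ge j+2$ and $\widehat M$ is any module-valued estimator based on $n$ samples, then for some finitely supported $\mu$
\[
\E\,\dI(\widehat M,M_j(\mu))\ge \frac{c_j}{\log n}\min\Big\{\Big(\frac dn\Big)^{1/2},\frac1{n^{1/3}}\Big\}.
\]
\end{enumerate}
\end{thm}

For a fixed distribution one can say more. The class of \emph{tame} measures (Definition \ref{D:tame}) contains all finite mixtures of uniform measures on compact subanalytic sets, which may be singular and of different dimensions.

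\begin{thm}\label{T:B}
Let $\mu$ and $\nu$ be tame, and let $\mu_n$ and $\nu_n$ come from independent samples.
\begin{enumerate}
\item[(i)] Both $\sqrt n\,D(\mu_n,\mu)$ and $\sqrt n\,\big(D(\mu_n,\nu_n)-D(\mu,\nu)\big)$ converge in distribution.
\item[(ii)] If $\mu$ is not a point mass and $0<\alpha<1/2$, then the radius $\hat\eps_n$ of Definition \ref{D:radius}, which is computed from the sample alone, satisfies
\[
\PP\big(D(\mu_n,\mu)\le\hat\eps_n\big)\longrightarrow1-\alpha.
\]
\end{enumerate}
\end{thm}

\subsection{Related work}
We refer to \cite{BoL} for a survey of multiparameter persistence. The work closest to ours is the following.

\begin{itemize}
\item Stability and consistency: Blumberg and Lesnick \cite{BL} prove that the multicover bifiltration is stable in the Prohorov distance, and deduce consistency; see also \cite{RS}. This is the most closely related result. The bound $(d/n)^{1/2}$ in Theorem \ref{T:A} is an immediate consequence of Vapnik--Chervonenkis (VC) theory and is not new. To our knowledge the dimension-free bound and the lower bound are.
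\item Smoothed one-parameter filtrations: at a fixed bandwidth, the kernel distance admits dimension-free sampling bounds \cite{PWZ}. Limit laws for the bottleneck distance are proved in \cite{CFL} under a Morse hypothesis.
\item Limit theorems in several parameters: these are known for persistent Betti numbers of point processes \cite{BH} and for averages of landscapes \cite{Vi}, which are numerical summaries of the module.
\item Enclosing balls: dimension-free core-sets and sampling bounds appear in \cite{BC,Di}. In our terms they decide approximately whether $X(\mu)_u$ is empty. They suggested the exponent $1/3$.
\item Sparse models: Alonso \cite{Al} approximates the multicover bifiltration in fixed dimension by a complex of linear size, with no error in the mass.
\item Nonsmooth functionals: our lower bound uses the moment matching method of \cite{LNS,CL}. Our limit laws use the directional delta method \cite{Sha,Du} and subsampling \cite{PR}.
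\item Tame geometry: the passage from modules to constructible sheaves is due to Kashiwara and Schapira \cite{KS2}. Definability of multiparameter invariants on a fixed finite complex is used for optimization in \cite{SSL}.
\end{itemize}

\subsection{Structure of paper}
\begin{itemize}
\item Section \ref{S:basics} recalls interleavings and two basic facts about multicovers.
\item Sections \ref{S:upper} and \ref{S:lower} prove the two parts of Theorem \ref{T:A}.
\item Section \ref{S:limit} proves that the interleaving distance is definable, and deduces Theorem \ref{T:B}.
\item Section \ref{S:strat} applies Theorem \ref{T:A} to the stratification of \cite{HOST}.
\item Section \ref{S:conclusion} lists the questions that remain.
\end{itemize}

\section{Interleavings and multicovers}\label{S:basics}

The material in this section is standard.

\begin{defn}
An \define{$r$-parameter persistence module} is a functor from the poset $\R^r$ to $\KK$-vector spaces. Write $u+\eps$ for $u+(\eps,\dots,\eps)$. An \define{$\eps$-interleaving} of $M$ and $N$ consists of maps $M_u\to N_{u+\eps}$ and $N_u\to M_{u+\eps}$, natural in $u$, whose composites are the structure maps $M_u\to M_{u+2\eps}$ and $N_u\to N_{u+2\eps}$. The \define{interleaving distance} $\dI(M,N)$ is the infimum of such $\eps$ \cite{Le}.
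\end{defn}

Let $\mathsf B$ be the class of sets $B\times\{c\}$, with $B$ a closed ball and $c$ a color. We regard signed measures as elements of $\ell^\infty(\mathsf B)$, with supremum norm $\|\cdot\|$.

\begin{lem}\label{L:sup}
We have $D(\mu,\nu)\le\|\mu-\nu\|\le1$.
\end{lem}

\begin{proof}
If $\eps=\|\mu-\nu\|$, then $X(\mu)_u\subseteq X(\nu)_{u+\eps}$ and $X(\nu)_u\subseteq X(\mu)_{u+\eps}$.
\end{proof}

The class $\mathsf B$ has VC dimension $d+1$. Hence \cite[\S\S2.5, 2.6, 2.14]{VW}
\begin{equation}\label{E:VC}
\E\|\mu_n-\mu\|\le C_0\sqrt{d/n}
\end{equation}
for an absolute constant $C_0$, and $\sqrt n(\mu_n-\mu)$ converges in distribution in $\ell^\infty(\mathsf B)$ to a tight centered Gaussian process $G_\mu$.

Write $\rad A$ for the radius of the smallest ball containing $A$, with $\rad\emptyset=0$. We say that $\mu$ is supported on $Z\subseteq\R^d$ if every $\mu_c$ is. The next lemma is the multicover nerve theorem \cite{Sh,BL}, with weights.

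\begin{lem}\label{L:nerve}
Let $\mu$ be supported on a finite set $Z$. Order
\[
P(\mu)_u=\{A\subseteq Z\mid \rad A\le e^{u_0},\ \mu_c(A)\ge-u_c\text{ for all }c\}
\]
by inclusion. Then $M_j(\mu)$ is isomorphic to the $j$th homology of the order complexes of the posets $P(\mu)_u$.
\end{lem}

\begin{proof}
The closed convex sets $\bigcap_{z\in A}B(z,e^{u_0})$, for $A\in P(\mu)_u$, cover $X(\mu)_u$. The cones $\{A'\mid A'\supseteq A\}$ cover the order complex. In both covers the members indexed by $A_0,\dots,A_l$ meet exactly when $\bigcup A_i\in P(\mu)_u$, and their intersection is then the member indexed by $\bigcup A_i$. So the nerves agree. For finite closed convex covers, and for covers by subcomplexes with contractible nonempty intersections, the homology of the union is naturally isomorphic to that of the nerve \cite{BKRR}.
\end{proof}

In particular, $M_j(\mu_n)$ depends continuously on the sample as long as the colors and the coincidences among the points do not change. So the distances involving $\mu_n$ below are measurable. For a general estimator we assume that its losses are measurable.

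\section{A rate that is independent of the dimension}\label{S:upper}

Lemma \ref{L:sup} uses inclusions as interleaving maps, and so it needs control of all balls. In this section we first move each center into the convex hull of nearby data points. We then show that balls with such centers are much easier to sample.

\subsection{Moving the centers}

\begin{defn}
Let $Z\subset\R^d$ be finite. A ball $B(x,t)$ is \define{anchored} in $Z$ if $x\in\conv(Z\cap B(z,3t))$ for some $z\in Z$.
\end{defn}

\begin{thm}\label{T:anchored}
Let $\mu$ and $\nu$ be supported on a finite set $Z$, and let $\eps\ge0$. Suppose that
\[
\mu_c(B(x,t))\le\nu_c(B(x,e^\eps t))+\eps\quad\text{and}\quad \nu_c(B(x,t))\le\mu_c(B(x,e^\eps t))+\eps
\]
for every color $c$ and every ball $B(x,t)$ anchored in $Z$. Then $D(\mu,\nu)\le\eps$.
\end{thm}

\begin{proof}
Put $A_t(x)=Z\cap B(x,t)$ and $U_t=\{x\mid A_t(x)\ne\emptyset\}$. We first construct a continuous map $R_t\colon U_t\to\R^d$ with
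\begin{equation}\label{E:R}
A_t(x)\subseteq B(R_tx,t)\quad\text{and}\quad R_tx\in\conv A_{2t}(x).
\end{equation}
For $y\in U_t$ let $p$ be the point of $\conv A_t(y)$ nearest to $y$. Then $|p-z|\le|y-z|\le t$ for all $z\in A_t(y)$. For $x$ close to $y$ we have $A_t(x)\subseteq A_t(y)\subseteq A_{2t}(x)$, so the constant map $p$ satisfies \eqref{E:R} near $y$. Both conditions in \eqref{E:R} are convex in the value $R_tx$, so a partition of unity gives $R_t$.

Call $u$ \emph{proper} if $u_c<0$ for some $c\ge1$. In that case $X(\mu)_u\subseteq U_t$ for $t=e^{u_0}$. If $u$ is not proper, then $X(\mu)_u=X(\nu)_u=\R^d$.

Let $u$ be proper, let $v\ge u$, and put $t=e^{u_0}$ and $t'=e^{v_0}$. For $x\in X(\mu)_u$ consider the convex set
\[
K=\{x'\in\conv A_{2t'}(x)\mid A_t(x)\subseteq B(x',t')\}.
\]
It contains both $R_tx$ and $R_{t'}x$. For any $z\in A_t(x)$ we have $A_{2t'}(x)\subseteq B(z,3t')$, so $B(x',t')$ is anchored for all $x'\in K$. Hence
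\[
\nu_c(B(x',e^\eps t'))\ge\mu_c(B(x',t'))-\eps\ge\mu_c(A_t(x))-\eps\ge-v_c-\eps .
\]
This shows that $K\subseteq X(\nu)_{v+\eps}$.

Taking $v=u$, we see that $R_t$ restricts to a map $\phi_u\colon X(\mu)_u\to X(\nu)_{u+\eps}$. For improper $u$ let $\phi_u$ be the identity of $\R^d$. If $u\le v$, then $\phi_u$ and $\phi_v$ are homotopic as maps $X(\mu)_u\to X(\nu)_{v+\eps}$. Indeed, for proper $v$ the straight line homotopy stays in the sets $K$, and for improper $v$ the target is $\R^d$. So the $\phi_u$ induce natural maps in homology. Define $\psi_u\colon X(\nu)_u\to X(\mu)_{u+\eps}$ in the same way.

It remains to show that $\psi_{u+\eps}\phi_u$ is homotopic to the inclusion $X(\mu)_u\subseteq X(\mu)_{u+2\eps}$. If $u+\eps$ is improper, the target is $\R^d$. Otherwise the map sends $x$ to $x''=R_{e^\eps t}R_tx$. Applying \eqref{E:R} twice gives $A_t(x)\subseteq B(x'',e^\eps t)$. By convexity the same holds with $x''$ replaced by any point of the segment from $x$ to $x''$, so this segment lies in $X(\mu)_{u+2\eps}$. The other composite is symmetric.
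\end{proof}

\subsection{Sampling anchored balls}
Let $\chi\colon\R\to[0,1]$ be equal to $1$ on $(-\infty,0]$, equal to $0$ on $[1,\infty)$, and linear in between. Let $\xi_1,\xi_2,\dots$ be independent uniform signs. In the next lemma we split a center into two parts. The first lies in a space of small dimension. The second has small inner products with the data, and ranges over the convex hull of few points.

\begin{lem}\label{L:rad}
Let $W$ be a set of at most $2n$ points in the unit ball of $\R^d$, and let $y_1,\dots,y_m\in W$ with $m\le n$. Let $0<\gamma\le1$, let $\tau>0$, and let $k\ge1$ be an integer. Outside an event of probability at most $(18\sqrt n/\gamma)^{k+1}e^{-\tau^2/2}$ we have
\[
\sum_{i=1}^m\xi_i\,\chi\Big(\frac{|y_i-x|^2-a}{\gamma}\Big)\le\sqrt n\,\Big(1+\tau+\frac2\gamma\sqrt{\frac{2\log 2n}{k}}\Big)
\]
for all $x\in\conv W$ and all $a\in[0,4]$.
\end{lem}

\begin{proof}
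The matrix $\sum y_iy_i^T$ has trace at most $n$. Let $P$ be the orthogonal projection onto the span of its top $\min(k,d)$ eigenvectors, and let $Q=1-P$. Then
\begin{equation}\label{E:tail}
\sum_i\langle Qw,y_i\rangle^2\le n/k\quad\text{for all }w\in W.
\end{equation}
With $p=Px$ and $b=|x|^2-a\in[-4,1]$ we have
\[
|y_i-x|^2-a=|y_i|^2-2\langle p,y_i\rangle+b-2\langle Qx,y_i\rangle .
\]
Now fix any $p$ and $b$, and define
\[
S_{p,b}=\sup_{x\in\conv W}\ \sum_i\xi_i\,\chi\Big(\frac{|y_i|^2-2\langle p,y_i\rangle+b-2\langle Qx,y_i\rangle}{\gamma}\Big).
\]
The coefficient of $\xi_i$ is a $(2/\gamma)$-Lipschitz function of $\langle Qx,y_i\rangle$. We apply the contraction principle, and then the maximal inequality for finitely many Rademacher sums \cite[Lemmas 26.9 and 26.8]{SB}. Since a linear function on $\conv W$ is maximized on $W$, Equation \eqref{E:tail} gives
\[
\E S_{p,b}\le\frac2\gamma\,\E\max_{w\in W}\sum_i\xi_i\langle Qw,y_i\rangle\le\frac2\gamma\sqrt{\frac{2n\log 2n}{k}} .
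\]
Changing one sign changes $S_{p,b}$ by at most $2$. By McDiarmid's inequality,
\[
\PP(S_{p,b}>\E S_{p,b}+\tau\sqrt n)\le e^{-\tau^2/2}.
\]

Let $\eta=\gamma/(3\sqrt n)$. Choose $\eta$-nets in the unit ball of the image of $P$ and in $[-4,1]$, with at most $(6/\eta)^{k+1}$ pairs in total. Moving $(p,b)$ to the nearest pair changes each summand by at most $3\eta/\gamma$, and so changes the sum by at most $\sqrt n$. A union bound over the pairs finishes the proof.
\end{proof}

\begin{prop}\label{P:double}
Let $\mu_{2n}$ be the empirical measure of a sample $X_1,\dots,X_{2n}$ with $n\ge2$, and let $\mu_n$ be that of its first half. Then $\E\,D(\mu_n,\mu_{2n})\le C_1(\log n/n)^{1/3}$ for an absolute constant $C_1$.
\end{prop}

\begin{proof}
Let $\eps=C_2(\log n/n)^{1/3}$, where $C_2$ is a large constant. Since $D\le1$, we may assume that $\eps\le1$. Put $\gamma=\eps/8$, and let $Z$ be the set of positions of the $2n$ points.

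Consider triples $(z,W,c)$, where $z\in Z$, the set $W$ is the intersection of $Z$ with a ball centered at $z$, and $c$ is a color that occurs in the sample. There are at most $8n^3$ such triples. Given one, let $\rho=\max_{y\in W}|y-z|$. For $y\in\conv W$ put $\tilde y=(y-z)/\rho$, with $\tilde y=0$ if $\rho=0$. For $x\in\conv W$ and $a\in[0,4]$ define a function on the sample by
\[
f(y,c')=\begin{cases}\chi\big((|\tilde y-\tilde x|^2-a)/\gamma\big)&\text{if $y\in W$ and $c'=c$,}\\0&\text{otherwise.}\end{cases}
\]
Let $\mathcal F$ be the set of all these functions, over all triples.

Suppose that $B(x,t)$ is anchored by $z$. Take $W=Z\cap B(z,4t)$ and $a=\min(t^2/\rho^2,4)$, with $a=4$ if $\rho=0$. Then $x\in\conv W$ and $Z\cap B(x,t)\subseteq W$. Moreover $t^2+\gamma\rho^2\le(1+2\eps)t^2\le e^{2\eps}t^2$. So on the sample we have
\[
\mathbf 1_{B(x,t)\times\{c\}}\le f\le\mathbf 1_{B(x,e^\eps t)\times\{c\}} .
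\]
Colors that do not occur have mass zero under both measures. By Theorem \ref{T:anchored} it follows that $D(\mu_n,\mu_{2n})\le\eps$ whenever $|\mu_nf-\mu_{2n}f|\le\eps$ for all $f\in\mathcal F$.

Exchanging $X_i$ and $X_{n+i}$ changes neither the law of the sample nor the class $\mathcal F$. So it suffices to fix the sample and bound
\[
\sup_{f\in\mathcal F}\ \frac1{2n}\Big|\sum_{i=1}^n\xi_i\big(f(X_i)-f(X_{n+i})\big)\Big| .
\]
Apply Lemma \ref{L:rad} with $k=\lceil1/\eps\rceil$ and $\tau=\eps\sqrt n/2$ to each triple, to each half of the sample, and to both $\xi$ and $-\xi$. The supremum is then at most
\[
\frac1{\sqrt n}+\frac\eps2+16\sqrt{\frac{2\log2n}{\eps n}},
\]
outside an event of probability at most $32n^3(144\sqrt n/\eps)^{k+1}e^{-\eps^2n/8}$. We have $\eps^2n=C_2^3(\log n)/\eps$ and $k+1\le3/\eps$. So for large $C_2$ the displayed bound is at most $\eps$ and the probability is at most $1/n$. Hence $\E\,D(\mu_n,\mu_{2n})\le\eps+1/n$.
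\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}(i)]
The bound $(d/n)^{1/2}$ follows from Lemma \ref{L:sup} and Equation \eqref{E:VC}. For the other bound, extend the sample to an infinite sequence. For every $m$ the triangle inequality gives
\[
\E\,D(\mu_n,\mu)\le\sum_{l=0}^{m-1}C_1\Big(\frac{\log(2^ln)}{2^ln}\Big)^{1/3}+C_0\sqrt{\frac d{2^mn}} .
\]
As $m\to\infty$ the last term tends to zero, while the sum stays below $C(\log n/n)^{1/3}$. Finally, by Lemma \ref{L:sup}, changing one sample point changes $D(\mu_n,\mu)$ by at most $1/n$. The tail bound is therefore McDiarmid's inequality.
\end{proof}

\subsection{Consequences and examples}
Applying the theorem to the uniform measure on a finite data set, and using Lemma \ref{L:nerve}, we obtain:

\begin{cor}\label{C:coreset}
Let $0<\eps\le1$. For a data set of any size and dimension, a random subsample of $O(\eps^{-3}\log(2/\eps))$ points determines all multicover modules to within $\eps$, with probability at least $9/10$. In particular, these modules are within $\eps$ of the homology of a multifiltered simplicial complex whose number of simplices is bounded in terms of $\eps$ alone.
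\end{cor}

\begin{rmk}\label{R:linear}
Suppose that $\mu$ is supported in the unit ball. At radii $t\ge1$ each space $X(\mu)_u$ is empty or star-shaped about the origin, and which case occurs does not depend on $t$. So the modules are constant in $t$ for $t\ge1$. Since $\min(e^\eps t,1)\le\min(t+e^\eps-1,1)$, the bound on the expectation in Theorem \ref{T:A}(i) also holds, with a different constant, when the filtration is indexed by the radius itself.
\end{rmk}

\begin{exm}\label{E:twoatoms}
The mass must be allowed to vary. Let $s=1$ and $\mu=p\delta_0+(1-p)\delta_2$ on $\R$, and freeze the mass at $2/3$. For $p=2/3$ the resulting one-parameter module in degree $0$ is nonzero at all radii. For $p$ slightly smaller it vanishes at all radii below $1$. No fixed sample size separates these cases. The barcode of the support fails in the same way as $p\to1$.
\end{exm}

\begin{exm}
The centers must be moved. Let $\mu$ be uniform on $\pm e_1,\dots,\pm e_k$ with $k=\lfloor\sqrt n\rfloor$. Let $\sigma_ie_i$ be the more frequent of $\pm e_i$ in the sample, and put $x=k^{-1/2}\sum\sigma_ie_i$. The ball about $x$ through the points $\sigma_ie_i$ typically has empirical mass $1/2+\Theta(n^{-1/4})$. Its true mass stays $1/2$ until its radius grows by a factor $1+\Theta(n^{-1/4})$. So inclusions cannot give a rate better than $n^{-1/4}$.
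\end{exm}

\section{The lower bound}\label{S:lower}

We now show that the module determines an $\ell^1$-norm that is hard to estimate. All points in this section have the first color. We fix $u_c=0$ for $c\ge2$ and suppress these coordinates.

\subsection{Measures on a cross-polytope}
Fix $j\ge0$ and $k\ge1$, and work in $\R^k\times\R^{j+1}$. Let $e_1,\dots,e_k$ be the standard basis of the first factor. Let $V$ be the set of $j+2$ vertices of a regular simplex inscribed in the unit sphere of the second. Put $w=1/(j+3)$ and $L=k+(j+1)^2$. For $\theta\in[-1,1]^k$ define
\[
\mu^\theta=w\sum_{v\in V}\delta_v+\frac w{2k}\sum_{i=1}^k\big((1+\theta_i)\delta_{e_i}+(1-\theta_i)\delta_{-e_i}\big),\qquad T(\theta)=\frac12+\frac1{2k}\sum_{i=1}^k|\theta_i| .
\]

\begin{lem}\label{L:sep}
We have
\[
\dI\big(M_j(\mu^\theta),M_j(\mu^{\theta'})\big)\ge\min\Big\{\frac1{4L},\ w\,|T(\theta)-T(\theta')|\Big\}.
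\]
\end{lem}

\begin{proof}
Call a subset of $Z=V\cup\{\pm e_i\}$ \emph{small} if it contains neither $V$ nor a pair $\pm e_i$. A subset that is not small consists of unit vectors with the origin in their convex hull, so it has radius $1$. A small set lies in $\{\sigma_1e_1,\dots,\sigma_ke_k\}\cup(V\setminus\{v_0\})$ for some signs $\sigma_i$ and some $v_0\in V$. The vector $m=\sum\sigma_ie_i-(j+1)v_0$ has inner product $1$ with each of these points, and $|m|^2=L$. So they are at distance $\sqrt{1-1/L}\le e^{-1/(2L)}$ from $m/L$. Thus for $-1/(2L)\le u_0<0$ the sets of radius at most $e^{u_0}$ are exactly the small ones.

Write $T=T(\theta)$ and $T'=T(\theta')$, and assume that $T>T'$. The largest $\mu^\theta$-mass of a small set disjoint from $V$ is $wT$; let $A^*$ attain it. Let $0\le\eps<\min\{1/(4L),w(T-T')\}$, so that $\eps<w/2$, and put
\[
u=\big(-1/(2L),\,-w(1+T)\big).
\]
We use Lemma \ref{L:nerve}. Let $\Sigma$ be the poset of nonempty proper subsets of $V$, whose order complex is a $j$-sphere.

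The map $S\mapsto A^*\cup S$ sends $\Sigma$ into $P(\mu^\theta)_u$. Every element of $P(\mu^\theta)_{u+2\eps}$ has mass greater than $wT$, and therefore meets $V$. So $A\mapsto A\cap V$ sends $P(\mu^\theta)_{u+2\eps}$ to $\Sigma$. The composite is the identity of $\Sigma$. Hence the structure map $M_j(\mu^\theta)_u\to M_j(\mu^\theta)_{u+2\eps}$ is nonzero.

The mass threshold at $u+\eps$ lies in the interval $(w(1+T'),2w]$. So $P(\mu^{\theta'})_{u+\eps}$ consists of the small sets with at least two elements of $V$. The map $A\mapsto A\cap V$ is a deformation retraction onto the poset of subsets of $V$ with between $2$ and $j+1$ elements. This poset has dimension $j-1$, and is empty if $j=0$. Hence $M_j(\mu^{\theta'})_{u+\eps}=0$, and no $\eps$-interleaving exists.
\end{proof}

\subsection{Matching moments}
Bernstein \cite{Be} proved that there is $b>0$ such that no polynomial of degree $\ell\ge1$ approximates $|x|$ on $[-1,1]$ with error less than $b/\ell$. By the Hahn--Banach theorem there are then probability measures $\pi$ and $\pi'$ on $[-1,1]$, with the same moments up to order $\ell$, such that
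\[
\int|x|\,d\pi-\int|x|\,d\pi'\ge2b/\ell .
\]
By Carath\'eodory's theorem we may take them finitely supported.

\begin{proof}[Proof of Theorem \ref{T:A}(ii)]
Let $k=\min\{d-j-1,\lfloor n^{1/3}\rfloor\}$ and $\delta=\sqrt{k/n}$. Up to constants depending on $j$, the number $\delta$ equals $\min\{(d/n)^{1/2},n^{-1/3}\}$. Also $1/L$ is at least a constant multiple of $\delta$, because $k^3\le n$.

Suppose first that $k\ge k_0$, where $k_0$ is a large absolute constant, and let $\ell=\lceil\log k\rceil$. Define two priors on $\theta$ by drawing the numbers $\theta_i/\delta$ independently from $\pi$, respectively from $\pi'$. The two means of $T(\theta)$ differ by at least $b\delta/\ell$, and both standard deviations are at most $\delta/(4\sqrt k)$. By Chebyshev's inequality there are finite sets $\Theta$ and $\Theta'$, each of mass at least $9/10$ under its prior, on which the values of $T$ differ by at least $b\delta/(2\ell)$. By Lemma \ref{L:sep}, the modules indexed by $\Theta$ are at distance at least
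\[
\Delta=\min\{1/(4L),\ wb\delta/(2\ell)\}
\]
from those indexed by $\Theta'$.

Next we compare the two laws of the sample. Condition on which vertex of $V$, or which pair $\pm e_i$, each sample point falls in. The law of this information does not depend on $\theta$, and the signs seen in different pairs are conditionally independent. If $N_i$ points fall in the $i$th pair, their signs $\eta_a$ have density $\E\prod_a(1+\theta_i\eta_a)$ with respect to the uniform distribution, the expectation being over the prior. The monomials in the $\eta_a$ are orthonormal, and the two densities have the same coefficients up to degree $\ell$. So the squared total variation distance between the two laws of these signs is at most
\[
\sum_{l>\ell}\binom{N_i}{l}\delta^{2l}.
\]
Now $\E\binom{N_i}l\le(n/k)^l/l!$, so this sum has expectation at most $\sum_{l>\ell}1/l!\le1/\ell!$. Summing over the pairs, the total variation distance between the two laws of the sample is at most $k/\sqrt{\ell!}$. This is at most $1/3$ for $k\ge k_0$.

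Suppose that, for every $\theta$, the estimator is at distance less than $\Delta/2$ from $M_j(\mu^\theta)$ with probability at least $3/4$. Consider the event that it is at distance less than $\Delta/2$ from some module indexed by $\Theta$. This event has probability at least $0.675$ under the first law and at most $0.325$ under the second, which is a contradiction. So for some $\theta$ the expected loss is at least $\Delta/8$. Since $\ell=O(\log n)$, this is the required bound.

If $k<k_0$, it suffices to prove a lower bound of order $n^{-1/2}$. Use the construction with a single pair $\pm e_1$, and the two parameters $\theta=0$ and $\theta'=1/(2\sqrt n)$. By the same expansion, the total variation distance is at most $\frac12\big((1+\frac1{4n})^n-1\big)^{1/2}<1/3$. Lemma \ref{L:sep} separates the two modules by a multiple of $n^{-1/2}$, and we conclude as before.
\end{proof}

\begin{rmk}\label{R:rips}
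The upper bound depends on Euclidean geometry. If balls are taken in the supremum norm and $j=0$, then small sets have radius at most $1/2$, and the others have radius $1$. The term $1/(4L)$ in Lemma \ref{L:sep} then becomes a constant. The proof gives a lower bound of order $(d/n)^{1/2}/\log n$ for all $2\le d\le n$. In this norm the radius of a set is half its diameter, so Lemma \ref{L:nerve} describes the subdivision--Rips bifiltration of \cite{BL}. Hence that bifiltration has no polynomial rate that is uniform over all metric measure spaces.
\end{rmk}

\section{Tameness and limit laws}\label{S:limit}

A limit law requires the interleaving distance to have directional derivatives. We have no formula for this distance, and it is NP-hard to compute \cite{BBK}. We show instead that it is definable, so that its derivatives exist for general reasons.

In this section \emph{definable} refers to the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{DM}. We use two facts from \cite{vdD}. First, a bounded definable function of one variable has one-sided limits. Second, Hardt's theorem: the base of a continuous definable map has a finite definable partition over whose pieces the map is trivial, compatibly with finitely many given definable subsets of the source.

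\subsection{The interleaving distance is definable}
Let $Y$ be a compact definable set. A \define{tame filtration} is a closed definable set $E\subseteq\R^r\times Y$ whose slices $E_u$ increase with $u$. The slices are compact polyhedra up to homeomorphism, so their homology is finite-dimensional and dual to their cohomology.

Let $\A=R^j\pi_*\KK$, where $\pi\colon E\to\R^r$ is the projection. This sheaf has stalks $\A_u=H^j(E_u)$. The following is a form of the correspondence in \cite{KS2}.

\begin{lem}\label{L:sheaf}
Let $\A$ and $\B$ be the sheaves of two tame filtrations. Linear maps $\phi_u\colon\A_u\to\B_u$ form a morphism of sheaves if and only if they commute with the restriction maps for all $u\le v$.
\end{lem}

\begin{proof}
A class $a\in H^j(E_v)$ defines a section $s_a\colon u\mapsto a|_{E_u}$ over $\{u\le v\}$. Since $E_u=\bigcap_{\delta>0}E_{u+\delta}$, continuity of cohomology shows that every element of $\A_u$ extends to some $E_{u+\delta}$. So every section is locally of the form $s_a$, and the same holds for $\B$. If $\phi$ commutes with restrictions, then it sends $s_a$ to $s_{\phi_v(a)}$, and hence it is a morphism of sheaves.

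Conversely, let $\phi$ be a morphism of sheaves, let $u\le v$, and let $a\in\A_v$. Then $\phi\circ s_a$ is a section of $\B$ over the segment from $u$ to $v$. Locally its values are restrictions of one another. By compactness, its value at $u$ is the restriction of its value at $v$.
\end{proof}

\begin{thm}\label{T:definable}
Let $E,E'\subseteq[0,t_0]\times\R^r\times Y$ be closed and definable, and suppose that $E_t$ and $E'_t$ are tame filtrations for each $t$. Then $t\mapsto\dI(H_jE_t,H_jE'_t)$ is definable.
\end{thm}

\begin{proof}
Let $P=[0,t_0]\times[0,\infty)$. We show that the set of $(t,\eps)\in P$ for which an $\eps$-interleaving exists is definable.

For $i=0,1,2$, proper direct images give sheaves $\A_i$ and $\B_i$ on $P\times\R^r$, whose stalks at $(t,\eps,u)$ are $H^j(E_{t,u+i\eps})$ and $H^j(E'_{t,u+i\eps})$. Let $\tau(t,\eps,u)=(t,\eps,u+\eps)$, so that $\A_{i+1}=\tau^*\A_i$ and $\B_{i+1}=\tau^*\B_i$. Restriction gives morphisms $\alpha\colon\A_2\to\A_0$ and $\beta\colon\B_2\to\B_0$. By duality and Lemma \ref{L:sheaf}, an interleaving at $p\in P$ is a pair of morphisms $\phi\colon\B_1\to\A_0$ and $\psi\colon\A_1\to\B_0$ over $\{p\}\times\R^r$ with
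\begin{equation}\label{E:inter}
\phi\circ\tau^*\psi=\alpha\quad\text{and}\quad\psi\circ\tau^*\phi=\beta .
\end{equation}

By Hardt's theorem and proper base change, $P\times\R^r$ has a finite definable partition on whose pieces all six sheaves are constant. Apply Hardt's theorem again, now to the projection $P\times\R^r\to P$. We obtain a partition of $P$ into finitely many cells $Q$, and over each cell a trivialization by $Q\times\R^r$ in which the pieces become products. In these coordinates each of the six sheaves is constant on every set $Q\times\{u\}$.

A cell is homeomorphic to a Euclidean space. Therefore pullback along $Q\times\R^r\to\R^r$ is an equivalence onto the category of sheaves that are constant on these sets \cite[Proposition 2.7.8]{KS1}. Consequently, for any $p\in Q$, a morphism over $\{p\}\times\R^r$ between two of the six sheaves extends uniquely over $Q\times\R^r$.

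Given an interleaving at one point of $Q$, extend $\phi$ and $\psi$. By uniqueness, the extensions satisfy \eqref{E:inter} over all of $Q$. So the set in question is a union of cells.
\end{proof}

\subsection{Directional derivatives}

\begin{defn}\label{D:tame}
The measure $\mu$ is \define{tame} if it has compact support and the function $(x,t)\mapsto\int_{B(x,t)}q\,d\mu_c$ is definable for every color $c$ and every polynomial $q$.
\end{defn}

\begin{exm}
Suppose that each $\mu_c$ is a finite sum of measures $p\cdot\mathcal H^k|_A$, where $A$ is a compact subanalytic set of dimension $k$, the density $p$ is globally subanalytic, and $\mathcal H^k$ is Hausdorff measure. After a cell decomposition, the integrals above are parametric Lebesgue integrals of globally subanalytic functions. These are definable \cite{CM}, so $\mu$ is tame.
\end{exm}

Let $H_\mu\subseteq\ell^\infty(\mathsf B)$ be the closure of the space of measures $q\mu$, where $q$ is polynomial on each color and $\int q\,d\mu=0$. It is a separable Banach space. The Cameron--Martin space of $G_\mu$ consists of the measures $g\mu$ with $g\in L^2(\mu)$ of mean zero. When $\mu$ has compact support, polynomials are dense in $L^2(\mu)$, and so $H_\mu$ is the support of the law of $G_\mu$ \cite[Theorem 3.6.1]{Bo}.

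\begin{prop}\label{P:deriv}
Let $\mu$ and $\nu$ be tame. There is a positively homogeneous Lipschitz function $\Lambda_{\mu,\nu}$ on $H_\mu\times H_\nu$ with the following property. Let $t_n\downarrow0$, and let $\mu^{(n)}$ and $\nu^{(n)}$ be probability measures with $(\mu^{(n)}-\mu)/t_n\to h\in H_\mu$ and $(\nu^{(n)}-\nu)/t_n\to h'\in H_\nu$. Then
\[
\frac{D(\mu^{(n)},\nu^{(n)})-D(\mu,\nu)}{t_n}\longrightarrow\Lambda_{\mu,\nu}(h,h').
\]
\end{prop}

\begin{proof}
First let $h=q\mu$ and $h'=q'\nu$ with $q$ and $q'$ polynomial. For small $t\ge0$, both $\mu+th$ and $\nu+th'$ are probability measures. Let $Y$ be a ball containing their supports. Moving a point straight to the nearest point of $Y$ does not increase its distance to any point of $Y$. So each space $X(\mu+th)_u$ deformation retracts onto its intersection with $Y$.

The set $\{(t,u,x)\mid x\in Y\cap X(\mu+th)_u\}$ is definable because $\mu$ is tame. It is closed because the mass of a closed ball is upper semicontinuous in $t$, the center and the radius. The same applies to $\nu$, and only the degrees $j\le d$ contribute to $D$. By Theorem \ref{T:definable}, the function
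\[
t\longmapsto\big(D(\mu+th,\nu+th')-D(\mu,\nu)\big)/t
\]
is definable. It is bounded by Lemma \ref{L:sup}, so it has a limit $\Lambda_{\mu,\nu}(h,h')$ as $t\downarrow0$.

This limit is positively homogeneous, and by Lemma \ref{L:sup} it is $1$-Lipschitz in each argument. It therefore extends to $H_\mu\times H_\nu$. In the general case, Lemma \ref{L:sup} shows that the quotient in the statement differs from the quotient for $q\mu$ and $q'\nu$ at $t=t_n$ by at most $\|h-q\mu\|+\|h'-q'\nu\|+o(1)$. The first two terms can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}(i)]
Proposition \ref{P:deriv} is the hypothesis of the extended continuous mapping theorem \cite[Theorem 1.11.1]{VW}. The two limits are $\Lambda_{\mu,\mu}(G_\mu,0)$ and $\Lambda_{\mu,\nu}(G_\mu,G_\nu)$, with $G_\mu$ and $G_\nu$ independent.
\end{proof}

\begin{rmk}
The same proof works in a single homological degree. It also applies to sublevel filtrations. Let $f\colon Y\to\R^r$ be continuous and definable, and let $\sqrt n(f_n-f)$ converge in distribution in $C(Y,\R^r)$. Then $\sqrt n$ times the interleaving distance between the degree $j$ modules of $f_n$ and $f$ converges in distribution. One uses the families $\{f+tq\le u\}$ and the Stone--Weierstrass theorem.
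\end{rmk}

\subsection{Confidence sets}
Write $\Lambda(h)=\Lambda_{\mu,\mu}(h,0)$ and $L_\mu=\Lambda(G_\mu)$.

\begin{lem}\label{L:atoms}
Let $\mu$ be tame and not a point mass. Then $L_\mu$ has no atoms in $(0,\infty)$, and $\PP(L_\mu>0)\ge1/2$.
\end{lem}

\begin{proof}
A Lipschitz function on a separable Banach space is G\^ateaux differentiable almost everywhere for any nondegenerate Gaussian measure \cite{Ph}. Suppose that $\Lambda$ is differentiable at $h$, and that $\Lambda(h)=a>0$. By homogeneity its derivative in the direction $h$ is $a$. So the derivative is nonzero on some member of a fixed sequence of Cameron--Martin vectors $v_i$ that is dense in $H_\mu$.

For each $i$, the set of points of $\Lambda^{-1}(a)$ with nonzero derivative along $v_i$ meets every line parallel to $v_i$ in a discrete set. This set is null, because $G_\mu$ is the sum of a nondegenerate Gaussian multiple of $v_i$ and an independent term. Hence $\PP(L_\mu=a)=0$.

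For the second claim, choose $c$ with $\mu_c\ne0$, and put $m(\rho)=\max_x\mu_c(B(x,e^\rho))$. This function is monotone, and $0<m(\rho)<1$ for all sufficiently negative $\rho$. Choose such a $\rho$ at which $m$ is differentiable, and a ball $B$ attaining $m(\rho)$.

The class of a point in $H_0$ never dies. So if $D(\mu_n,\mu)<\eps$, then some ball of radius $e^{\rho+\eps}$ has $\mu_c$-mass at least $\mu_n(B\times\{c\})-\eps$. With $\eps=a/\sqrt n$ this gives
\[
\sqrt n\,(\mu_n-\mu)(B\times\{c\})\le a(1+m'(\rho))+o(1).
\]
The left side tends in distribution to a nondegenerate centered Gaussian variable $g$. Hence $\PP(L_\mu\ge a)\ge\PP(g>a(1+m'(\rho)))$. Now let $a\downarrow0$.
\end{proof}

\begin{defn}\label{D:radius}
Let $m=\lfloor\sqrt n\rfloor$. From the sample form $\lfloor n/m\rfloor$ disjoint blocks of size $m$, with empirical measures $\mu^{[1]},\mu^{[2]},\dots$. Let $\hat q_n$ be the empirical $(1-\alpha)$-quantile of the numbers $\sqrt m\,D(\mu^{[i]},\mu_n)$. We put $\hat\eps_n=\hat q_n/\sqrt n$.
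\end{defn}

\begin{proof}[Proof of Theorem \ref{T:B}(ii)]
The numbers $\sqrt m\,D(\mu^{[i]},\mu)$ are independent, with a common law that tends to that of $L_\mu$. They differ from the numbers in Definition \ref{D:radius} by at most $\sqrt m\,D(\mu_n,\mu)$, which tends to zero in probability. So the empirical distribution function of the latter converges in probability to the distribution function $F$ of $L_\mu$, at every point of $(0,\infty)$.

By Lemma \ref{L:atoms}, for small $\eta>0$ there are $0<a<b$ with $F(a)=1-\alpha-\eta$ and $F(b)=1-\alpha+\eta$. Then $a\le\hat q_n\le b$ with probability tending to $1$. The coverage probability is therefore eventually within $2\eta$ of $1-\alpha$.
\end{proof}

\begin{exm}
Let $\mu$ and $\nu$ be as in Example \ref{E:twoatoms}, with weights $p$ and $p'$. Then
\[
D(\mu,\nu)=\big||p-\tfrac12|-|p'-\tfrac12|\big| .
\]
The upper bound is Lemma \ref{L:sup}, applied after a reflection if necessary. The lower bound comes from comparing the heaviest atoms at small radii. For $p=p'=1/2$ we find that $\sqrt n\,D(\mu_n,\nu_n)$ tends to $\frac12\big||g|-|g'|\big|$, with $g$ and $g'$ independent standard Gaussians. So the derivative $\Lambda_{\mu,\mu}$ need not be a seminorm.
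\end{exm}

\section{Stability of the stratification}\label{S:strat}

For a finitely generated $\N^r$-graded module $M$ over $\KK[x_1,\dots,x_r]$, the stratification of \cite{HOST} is the poset $\Ass M$. Its elements are primes $\pp_\sigma=\langle x_i\mid i\in\sigma\rangle$. This poset is not stable as it stands, because a thin direct summand can add any nonzero $\pp_\sigma$ to it. We repair this by weighting each prime. The functor that we use is standard; compare \cite{Mi}.

\begin{defn}
Let $M$ be a persistence module and let $\sigma$ be a set of coordinates. Passing to the colimit in the coordinates outside $\sigma$ gives a module over $\R^\sigma$. Let $\Gamma_\sigma M$ be its submodule of elements that, for each $i\in\sigma$, vanish after a large enough shift in the $i$th coordinate. We define
\[
w_\sigma(M)=\dI(\Gamma_\sigma M,0),\qquad\Ass_\tau M=\{\pp_\sigma\mid w_\sigma(M)>\tau\}.
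\]
\end{defn}

Suppose that $M$ is finitely generated and $\N^r$-graded, and extend it to $\R^r$ by rounding down. Then $\Gamma_\sigma M$ is given by the local cohomology $H^0_{\pp_\sigma}(M)$, with the remaining variables inverted. It is nonzero exactly when $\pp_\sigma$ is associated to $M$, and in that case $w_\sigma(M)\ge1/2$. So $\Ass_0M=\Ass M$.

\begin{prop}\label{P:strat}
If $\dI(M,N)\le\eps$, then $\Ass_{\tau+\eps}M\subseteq\Ass_\tau N$ for all $\tau\ge0$.
\end{prop}

\begin{proof}
Interleaving maps pass to the colimits. They commute with shifts, so they restrict to an interleaving of $\Gamma_\sigma M$ and $\Gamma_\sigma N$. Hence $w_\sigma(M)\le w_\sigma(N)+\eps$.
\end{proof}

For multicover modules, the colimit in the coordinate $u_c$ discards the color $c$. So the strata record which sets of colors are jointly needed to see a homology class. Combining Proposition \ref{P:strat} with Theorem \ref{T:A}(i) gives:

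\begin{cor}
Let $\tau_n=(C+1)(\log n/n)^{1/3}$. For every $\mu$, with probability at least $1-n^{-2}$,
\[
\Ass_{2\tau_n}M_j(\mu)\subseteq\Ass_{\tau_n}M_j(\mu_n)\subseteq\Ass_0M_j(\mu)\quad\text{for all }j.
\]
In particular, for each $j$, almost surely $\Ass_{\tau_n}M_j(\mu_n)=\Ass_0M_j(\mu)$ for all large $n$.
\end{cor}

\begin{proof}
Take $\eta=(\log n/n)^{1/2}\le(\log n/n)^{1/3}$ in the tail bound. The last claim follows from the Borel--Cantelli lemma, since there are only finitely many sets $\sigma$.
\end{proof}

\section{Conclusion}\label{S:conclusion}

Once mass is treated as a persistence parameter, the persistent homology of an arbitrary distribution on Euclidean space can be estimated to accuracy $\eps$ from about $\eps^{-3}$ samples. No estimator improves this exponent uniformly in the dimension. For tame distributions the error has a limit law at scale $n^{-1/2}$, and the sample supplies confidence sets that are asymptotically exact. The thresholded stratification by associated primes inherits the dimension-free guarantee.

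Three questions remain open. The two bounds in Theorem \ref{T:A} differ by a power of $\log n$. By Remark \ref{R:rips} the rate depends on the norm, and we do not know it in $\ell^p$ for general $p$. Finally, the radius in Definition \ref{D:radius} requires interleaving distances to be evaluated, and we have no efficient method for this. The conservative radius given by Theorem \ref{T:A}(i) needs no such computation.

\end{document}
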